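\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{\renewcommand\themanualtheoreminner{#1}\manualtheoreminner}{\endmanualtheoreminner}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Flag Spheres and Upper Bounds for their Face Numbers}
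\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flag upper bound conjecture predicts that, among flag spheres of given dimension and number of vertices, the most faces are attained by a join of cycles of nearly equal lengths, suspended once when the dimension is even. In this paper, we prove two results toward the conjecture that hold in every dimension and for every number of vertices. We first establish a sharp inequality between the $h$-polynomial of a flag sphere and those of its vertex links, and use it to show that the conjecture in each odd dimension follows from the conjecture one dimension lower. We then prove a Motzkin--Straus inequality for flag spheres. It implies that a flag $(d-1)$-sphere on $n$ vertices has at least $\frac{8n^2}{9d}-\frac{3n}{2}$ missing edges. Tur\'an's theorem gives only $\frac{n^2}{2d}-\frac n2$, and the conjectured bound for even $d$ is $\frac{n^2}{d}-\frac{3n}{2}$. We do not settle the conjecture itself.
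\end{abstract}

\tableofcontents

\section{Introduction}

Many of the simple polytopes that arise in combinatorics, among them the \textbf{associahedron}, the \textbf{permutohedron} and all \textbf{graph associahedra}, are dual to flag spheres. Their face numbers are expected to be constrained from two sides. From below, Gal conjectured that the $\gamma$-vector of a flag sphere is nonnegative \cite{gal}. Volodin proved this for flag nestohedra \cite{volodin}, and Dao, Meng, Wellman, Xu, Yost-Wolff and Yu proved it for flag extended nestohedra \cite{DMWXYY}. Both proofs build the polytope by shaving faces of codimension two. The $\gamma$-vector of a polytope obtained from a cube in this way counts the cliques of a graph \cite{aisbett,volodin2}, so Tur\'an-type theorems also bound it from above.

This paper concerns upper bounds for arbitrary flag spheres, where no such construction is available. A conjecture of Nevo and Petersen \cite{NP} would imply that joins of cycles are extremal. This consequence, the \textbf{flag upper bound conjecture}, was stated for odd dimensions by Lutz and Nevo \cite[Conjecture 6.3]{LN}; see also \cite{AH}. It holds up to dimension four by work of Gal \cite{gal}, and Zheng proved the bounds on face numbers in dimension five \cite{zheng1,zheng2}. Adamaszek and Hladk\'y proved it in each odd dimension when the number of vertices is sufficiently large, using the removal lemma \cite{AH}. For an arbitrary number of vertices in dimension at least six, the best edge bound we know of in the literature comes from Tur\'an's theorem and the absence of large cliques.

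We first fix some notation. Let $\Delta$ be a homology sphere of dimension $d-1$ on $n$ vertices, and write $d=2m+\varepsilon$ with $\varepsilon\in\{0,1\}$. By the Dehn--Sommerville relations, there is a unique polynomial $\varphi_\Delta(x)$ of degree at most $m$, the \textbf{$\varphi$-polynomial}, such that
\[\sum_{F\in\Delta}y^{|F|}=(1+2y)^{\varepsilon}\,\varphi_\Delta(y+y^2).\]
The \textbf{Tur\'an polynomial} is $T_m(a;x)=\prod_{i=1}^m(1+a_ix)$, where $a_1,\dots,a_m$ are nonnegative integers with sum $a$ that differ by at most one. If $n\geq 2d$, then $T_m(n-2\varepsilon;x)$ is the $\varphi$-polynomial of the join of $m$ cycles of nearly equal lengths, suspended once if $\varepsilon=1$. We write $p\leq q$ when $q-p$ has nonnegative coefficients.

\begin{conjecture}[Flag upper bound conjecture]\label{conj:ubc}
If $\Delta$ is a flag homology sphere of dimension $d-1$ on $n$ vertices, then $\varphi_\Delta(x)\leq T_m(n-2\varepsilon;x)$.
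\end{conjecture}

This form of the conjecture bounds every face number, and it follows from the corresponding conjecture for $\gamma$-vectors (see Remark~\ref{rmk:gamma}). Our first result is an inequality for $h$-polynomials. It is an equality for all joins of cycles.

\begin{manualtheorem}{\ref{thm:links}}
Let $\Delta$ be a flag homology sphere, let $v$ be a vertex, and let $W$ be the set of the other vertices that are not adjacent to $v$. Then
\[(1+t)\,h_\Delta(t)\leq(1+t+t^2)\,h_{\Lk v}(t)+t\sum_{w\in W}h_{\Lk w}(t).\]
\end{manualtheorem}

This allows Erd\H{o}s's proof of Tur\'an's theorem \cite{erdos} to be carried out for spheres, with no loss in the lower-order terms.

\begin{manualtheorem}{\ref{thm:reduction}}
Let $\Delta$ be a flag homology sphere of odd dimension. If every vertex link of $\Delta$ satisfies Conjecture~\ref{conj:ubc}, then so does $\Delta$. In particular, the conjecture in dimension $2m-2$ implies the conjecture in dimension $2m-1$.
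\end{manualtheorem}

A \textbf{missing edge} of $\Delta$ is a pair of distinct vertices that do not span an edge. Let $H(\Delta)$ denote the set of missing edges. Our second result is unconditional.

\begin{manualtheorem}{\ref{thm:ms} and Corollary~\ref{cor:edges}}
Let $\Delta$ be a flag integral homology sphere of dimension $d-1\geq0$ on $n$ vertices. For all nonnegative vertex weights $x_v$,
\[3\sum_v x_v^2+2\sum_{\{u,v\}\in H(\Delta)}x_ux_v\ \geq\ \frac{16}{9d}\Bigl(\sum_v x_v\Bigr)^2.\]
Consequently, $\Delta$ has at most $\left(\frac12-\frac{8}{9d}\right)n^2+n$ edges.
\end{manualtheorem}

For even $d$, joins of cycles of equal length have $\left(\frac12-\frac1d\right)n^2+n$ edges. Both results therefore fall short of Conjecture~\ref{conj:ubc}. The first leaves the even dimensions open, and the second has the constant $8/9$ where the conjecture has $1$.

The remaining sections are arranged as follows. Section~\ref{sec:background} collects what we need about face rings and $\varphi$-polynomials. In Section~\ref{sec:links}, we prove the inequality for vertex links, and in Section~\ref{sec:reduction}, we deduce the reduction to even dimensions. Section~\ref{sec:edges}, which is independent of the previous two, treats missing edges.

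\section{Background}\label{sec:background}

In this section, we recall standard facts about homology spheres and record two elementary lemmas on polynomials.

\subsection{Flag Spheres and Face Rings}

All simplicial complexes are finite. A complex $\Delta$ is \textbf{flag} if every set of pairwise adjacent vertices is a face. The \textbf{link} and the \textbf{closed star} of a face $F$ are
\[\Lk F=\{G\in\Delta\mid G\cap F=\varnothing,\ G\cup F\in\Delta\},\qquad \St F=\{G\in\Delta\mid G\cup F\in\Delta\}.\]
If $\Delta$ is flag, then both are induced subcomplexes, and hence are flag.

A $(d-1)$-dimensional complex is a \textbf{homology sphere} over a field $\kk$ if, for every face $F$ including $\varnothing$, the link of $F$ has the homology over $\kk$ of a sphere of dimension $d-1-|F|$. It is an \textbf{integral homology sphere} if the same holds over $\mathbb Z$. Both classes are closed under links and suspensions. Unless we say otherwise, homology spheres are taken over an arbitrary field, which we may assume is infinite.

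The \textbf{$h$-polynomial} of $\Delta$ is
\[h_\Delta(t)=\sum_k h_k(\Delta)t^k=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|},\]
with $h_k(\Delta)=0$ for $k<0$ and $k>d$. The \textbf{face ring} $\kk[\Delta]$ is the polynomial ring in variables $x_v$, one for each vertex, modulo the monomials that are not supported on faces. A \textbf{linear system of parameters} is a sequence $\Theta$ of $d$ linear forms for which $\kk[\Delta]/(\Theta)$ is finite-dimensional. The following facts can be found in \cite[Chapters II and III]{stanley}.

\begin{proposition}\label{prop:facering}
Let $\Delta$ be a homology sphere of dimension $d-1$ over $\kk$.
\begin{enumerate}[(i)]
\item A sequence of $d$ linear forms is a linear system of parameters if and only if, for every facet, their restrictions to the variables of that facet are linearly independent.
\item For such a sequence $\Theta$, the algebra $A=\kk[\Delta]/(\Theta)$ has $\dim A_k=h_k(\Delta)$, and multiplication $A_k\times A_{d-k}\to A_d\cong\kk$ is a perfect pairing. In particular, $h_k(\Delta)=h_{d-k}(\Delta)$.
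\item For every vertex $u$, we have $\dim(\kk[\St u]/(\Theta))_k=h_k(\Lk u)$.
\end{enumerate}
\end{proposition}

\subsection{The \texorpdfstring{$\varphi$}{phi}-Polynomial}

Write $d=2m+\varepsilon$. The polynomials $(1+t)^\varepsilon t^k(1-t)^{2m-2k}$, for $0\leq k\leq m$, form a basis of the space of polynomials $p$ of degree at most $d$ with $p(t)=t^dp(1/t)$.

\begin{definition}\label{def:phi}
The \textbf{$\varphi$-polynomial} of a homology sphere $\Delta$ of dimension $d-1$ is the polynomial of degree at most $m$ determined by
\[h_\Delta(t)=(1+t)^\varepsilon(1-t)^{2m}\,\varphi_\Delta\!\left(\frac{t}{(1-t)^2}\right).\]
\end{definition}

Substituting $t=y/(1+y)$ recovers the formula in the introduction. Thus every face number is a nonnegative linear combination of the coefficients of $\varphi_\Delta$. The linear coefficient of $\varphi_\Delta$ is $n-2\varepsilon$.

\begin{example}
A cycle of length $a$ has $1+ay+ay^2$ as its face polynomial, so its $\varphi$-polynomial is $1+ax$. Face polynomials multiply under joins. Hence the join of cycles of lengths $a_1,\dots,a_m$ and its suspension both have $\varphi$-polynomial $\prod_i(1+a_ix)$.
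\end{example}

\begin{remark}\label{rmk:gamma}
The $\gamma$-vector is defined by $h_\Delta(t)=\sum_i\gamma_it^i(1+t)^{d-2i}$. With $x=t/(1-t)^2$, we have $(1+t)^2=(1-t)^2(1+4x)$, and so
\[\varphi_\Delta(x)=\sum_{i=0}^m\gamma_i\,x^i(1+4x)^{m-i}.\]
This transformation preserves coefficientwise inequalities and takes $T_m(a;x)$ to $T_m(a+4m;x)$. Since $\gamma_1=n-2d$, the inequality $\sum_i\gamma_ix^i\leq T_m(\gamma_1;x)$ implies Conjecture~\ref{conj:ubc} for $\Delta$.
\end{remark}

The next lemma converts inequalities between $h$-polynomials into inequalities between $\varphi$-polynomials.

\begin{lemma}\label{lem:transfer}
If $p(t)=(1+t)\sum_{j=0}^mc_jt^j(1-t)^{2m-2j}$ has nonnegative coefficients, then $c_k\geq0$ for all $k$.
\end{lemma}

\begin{proof}
Fix $0\leq k\leq m$. The power series
\[\frac{p(t)}{(1-t)^{2m-2k+1}}=\sum_{j=0}^mc_jt^j(1+t)(1-t)^{2(k-j)-1}\]
has nonnegative coefficients. We compute its coefficient of $t^k$. The terms with $j>k$ contribute nothing, and the term with $j=k$ contributes $c_k$. A term with $i=k-j\geq1$ contributes
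\[(-1)^ic_j\left(\binom{2i-1}{i}-\binom{2i-1}{i-1}\right)=0.\]
Hence $c_k\geq0$.
\end{proof}

\begin{lemma}\label{lem:turan}
If $b_1,\dots,b_m$ are nonnegative integers with sum at most $a$, then $\prod_i(1+b_ix)\leq T_m(a;x)$.
\end{lemma}

\begin{proof}
Increasing some $b_i$ does not decrease any coefficient, so assume that the sum is $a$. If $b_i\geq b_j+2$, then replacing $(b_i,b_j)$ by $(b_i-1,b_j+1)$ preserves $b_i+b_j$ and increases $b_ib_j$. Again no coefficient decreases. After finitely many such steps we reach $T_m(a;x)$.
\end{proof}

\section{An Inequality for Vertex Links}\label{sec:links}

In this section, we bound the $h$-polynomial of a flag sphere from above in terms of its vertex links. Chudnovsky and Nevo proved a bound in the opposite direction, namely $(1+t)h_{\Lk v}(t)\leq h_\Delta(t)$ \cite{CN}. The linear form used in our proof reflects the collapse of a flag sphere onto the suspension of a vertex link, which underlies Athanasiadis's work on flag subdivisions \cite{athanasiadis}.

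\begin{theorem}\label{thm:links}
Let $\Delta$ be a flag homology sphere, let $v$ be a vertex, and let $W$ be the set of the other vertices that are not adjacent to $v$. Then
\[(1+t)\,h_\Delta(t)\leq(1+t+t^2)\,h_{\Lk v}(t)+t\sum_{w\in W}h_{\Lk w}(t).\]
\end{theorem}

Two examples illustrate the statement.

\begin{example}
Let $\Delta=C*\Delta'$, where $C$ is a cycle of length $a\geq4$, and let $v$ be a vertex of $C$. Then $|W|=a-3$, and every link appearing in the theorem is the suspension of $\Delta'$. Both sides equal $(1+t)(1+(a-2)t+t^2)h_{\Delta'}(t)$.
\end{example}

\begin{example}
For the boundary of the icosahedron, $|W|=6$ and all vertex links are pentagons. The inequality reads
\[1+10t+18t^2+10t^3+t^4\ \leq\ 1+10t+23t^2+10t^3+t^4.\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Let $d-1$ be the dimension of $\Delta$, and put $\Lambda=\Lk v$ and $\ell=\sum_{w\in W}x_w$. A face that avoids $\{v\}\cup W$ consists of neighbors of $v$. Since $\Delta$ is flag, such a face can be enlarged by $v$. Hence every facet meets $\{v\}\cup W$, and $x_v+\ell$ has a nonzero restriction to every facet. By Proposition~\ref{prop:facering}(i), adding $d-1$ generic linear forms to $x_v+\ell$ gives a linear system of parameters $\Theta$. Let $A=\kk[\Delta]/(\Theta)$. In this algebra,
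\begin{equation}\label{eq:special}
\ell=-x_v.
\end{equation}

For any vertex $u$, flagness shows that $\kk[\St u]$ is the quotient of $\kk[\Delta]$ by the variables of the vertices other than $u$ that are not adjacent to $u$. These variables annihilate $x_u$, so multiplication by $x_u$ maps $\kk[\St u]/(\Theta)$ onto $x_uA$. By Proposition~\ref{prop:facering}(iii),
\begin{equation}\label{eq:star}
\dim(x_uA)_{k+1}\leq h_k(\Lk u).
\end{equation}
Let $I=\sum_{w\in W}x_wA$. Then $A/I=\kk[\St v]/(\Theta)$, and therefore
\begin{equation}\label{eq:ideal}
\dim I_k=h_k(\Delta)-h_k(\Lambda).
\end{equation}

Now fix $0\leq k\leq d$. Let $P$ be the external direct sum $\bigoplus_{w\in W}(x_wA)_{k+1}$, and consider the linear maps
\[A_k\xrightarrow{\ \rho\ }P\xrightarrow{\ \mu\ }I_{k+1},\qquad \rho(a)=(x_wa)_{w\in W},\qquad \mu\bigl((p_w)_{w\in W}\bigr)=\sum_{w\in W}p_w.\]
We bound the dimensions of $\im\rho$ and $P/\im\rho$ separately.

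An element $a\in A_k$ lies in the kernel of $\rho$ if and only if $x_wa=0$ for all $w\in W$. By Proposition~\ref{prop:facering}(ii), this happens if and only if $x_wab=0$ for all $w\in W$ and all $b\in A_{d-k-1}$. In other words, $\ker\rho$ is the orthogonal complement of $I_{d-k}$. Using \eqref{eq:ideal} and the symmetry of the $h$-vectors of $\Delta$ and $\Lambda$, we obtain
\begin{equation}\label{eq:image}
\dim\im\rho=\dim I_{d-k}=h_k(\Delta)-h_{k-1}(\Lambda).
\end{equation}

The map $\mu$ is surjective, and $\mu\rho(a)=\ell a=-x_va$ by \eqref{eq:special}. Hence $(x_vA)_{k+1}\subseteq I_{k+1}$, and $\mu$ induces a surjection from $P/\im\rho$ onto $I_{k+1}/(x_vA)_{k+1}$. By \eqref{eq:star} and \eqref{eq:ideal},
\begin{equation}\label{eq:coker}
\dim(P/\im\rho)\geq h_{k+1}(\Delta)-h_{k+1}(\Lambda)-h_k(\Lambda).
\end{equation}

Add \eqref{eq:image} and \eqref{eq:coker}, and bound $\dim P$ by \eqref{eq:star}. This gives
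\[h_k(\Delta)+h_{k+1}(\Delta)\leq h_{k-1}(\Lambda)+h_k(\Lambda)+h_{k+1}(\Lambda)+\sum_{w\in W}h_k(\Lk w),\]
which is the required inequality for the coefficient of $t^{k+1}$. The constant terms on both sides equal $1$, and both sides have degree at most $d+1$.
\end{proof}

\section{Reduction to Even Dimensions}\label{sec:reduction}

We now specialize to odd-dimensional spheres, for which Theorem~\ref{thm:links} can be rewritten in terms of $\varphi$-polynomials.

\begin{proposition}\label{prop:phi}
In the setting of Theorem~\ref{thm:links}, suppose that $\Delta$ has dimension $2m-1$. Then
\[\varphi_\Delta(x)\leq(1+3x)\,\varphi_{\Lk v}(x)+x\sum_{w\in W}\varphi_{\Lk w}(x).\]
\end{proposition}

\begin{proof}
Put $x=t/(1-t)^2$. By Definition~\ref{def:phi}, for every vertex $u$ we have
\[h_\Delta(t)=(1-t)^{2m}\varphi_\Delta(x),\qquad h_{\Lk u}(t)=(1+t)(1-t)^{2m-2}\varphi_{\Lk u}(x).\]
Moreover, $1+t+t^2=(1-t)^2(1+3x)$ and $t=(1-t)^2x$. The difference between the two sides in Theorem~\ref{thm:links} is therefore
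\[(1+t)(1-t)^{2m}\Bigl((1+3x)\varphi_{\Lk v}(x)+x\sum_{w\in W}\varphi_{\Lk w}(x)-\varphi_\Delta(x)\Bigr).\]
It has nonnegative coefficients as a polynomial in $t$. The expression in the large parentheses has degree at most $m$ in $x$, so Lemma~\ref{lem:transfer} applies.
\end{proof}

The main result of this section now follows by choosing a vertex of maximum degree, as in \cite{erdos}. Frohmader used a similar choice for arbitrary flag complexes \cite{frohmader}.

\begin{theorem}\label{thm:reduction}
Let $\Delta$ be a flag homology sphere of odd dimension. If every vertex link of $\Delta$ satisfies Conjecture~\ref{conj:ubc}, then so does $\Delta$. In particular, the conjecture in dimension $2m-2$ implies the conjecture in dimension $2m-1$.
\end{theorem}

\begin{proof}
Let $\Delta$ have dimension $2m-1$ and $n$ vertices. If $m=1$, then $\Delta$ is a cycle and the conjecture holds with equality, so assume $m\geq2$. Let $v$ be a vertex of maximum degree $D$. Then $|W|=n-1-D$. Every vertex link has dimension $2m-2$ and at most $D$ vertices. By the hypothesis and Lemma~\ref{lem:turan},
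\[\varphi_{\Lk u}(x)\leq T_{m-1}(D-2;x)\qquad\text{for every vertex }u.\]
Proposition~\ref{prop:phi} now gives
\[\varphi_\Delta(x)\leq\bigl(1+(n+2-D)x\bigr)\,T_{m-1}(D-2;x).\]
The right-hand side is a product of $m$ factors $1+b_ix$, where the $b_i$ are nonnegative integers with sum $(n+2-D)+(D-2)=n$. By Lemma~\ref{lem:turan}, it is at most $T_m(n;x)$.
\end{proof}

\begin{remark}
Gal proved that the $h$-polynomial of a flag integral homology $4$-sphere is real-rooted \cite{gal}, so that $\gamma_2\leq\lfloor\gamma_1^2/4\rfloor$. By Remark~\ref{rmk:gamma}, this gives Conjecture~\ref{conj:ubc} in dimension four. Theorem~\ref{thm:reduction} then recovers, for spheres, Zheng's bounds in dimension five \cite{zheng2}.
\end{remark}

\begin{remark}
The argument does not pass from odd dimensions to even ones. A sphere of dimension $2m$ and its vertex links are both compared with Tur\'an polynomials having $m$ factors, so there is no room for the new factor that Theorem~\ref{thm:links} produces.
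\end{remark}

\section{Missing Edges}\label{sec:edges}

In this section, we prove an edge bound that is uniform in the dimension. Throughout, $\Delta$ is a flag integral homology sphere of dimension $d-1\geq0$ with vertex set $V$. For a vertex $v$, let $M(v)$ be the set of the other vertices that are not adjacent to $v$. For $x\in\mathbb R_{\geq0}^V$ and $S\subseteq V$, write $x(S)=\sum_{v\in S}x_v$, and put
\[Q(x)=3\sum_{v\in V}x_v^2+2\sum_{\{u,v\}\in H(\Delta)}x_ux_v=\sum_{v\in V}x_v\bigl(3x_v+x(M(v))\bigr).\]

With $1$ in place of $3$, the theorem of Motzkin and Straus \cite{MS} bounds this form from below by $x(V)^2/d$. We prove the following.

\begin{theorem}\label{thm:ms}
For every $x\in\mathbb R^V_{\geq0}$, we have $Q(x)\geq\dfrac{16}{9d}\,x(V)^2$.
\end{theorem}

\begin{example}\label{eg:weights}
Let $\Delta$ be a join of $m$ cycles, so that $d=2m$, and give weight $1/a$ to each vertex of a cycle of length $a$. Then $3x_v+x(M(v))=1$ for every $v$, so $Q(x)=x(V)=m$. Hence $Q(x)=\frac2d\,x(V)^2$. This explains the coefficient $3$ in $Q$, and shows that $16/9$ cannot be replaced by any constant larger than $2$.
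\end{example}

\subsection{A Topological Obstruction}

Let $K_3^j$ denote the complete $j$-partite graph with three vertices in each part. We use the following consequence of the van Kampen--Flores theorem.

\begin{lemma}[{\cite[Section 2.1]{AH}}]\label{lem:vkf}
For $j\geq1$, the graph of a flag integral homology sphere of dimension $2j-2$ does not contain $K_3^j$ as a subgraph.
\end{lemma}

\begin{corollary}\label{cor:obstruction}
Suppose that $F$ is a face of $\Delta$, and that the graph of $\Lk F$ contains $K_3^j$ for some $j\geq0$. Then $d\geq|F|+2j$.
\end{corollary}

\begin{proof}
The case $j=0$ is clear. If $j\geq1$ and $d<|F|+2j$, then $\Lk F$ has dimension at most $2j-2$. A suitable iterated suspension of $\Lk F$ then contradicts Lemma~\ref{lem:vkf}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ms}}

The function $2x(V)-Q(x)$ attains a maximum $\kappa>0$ on $\mathbb R_{\geq0}^V$, because $Q(x)\geq3\sum_vx_v^2$. Maximizing along the ray through any nonzero $y\geq0$ shows that $y(V)^2/Q(y)\leq\kappa$. It therefore suffices to prove that $\kappa\leq 9d/16$.

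Fix a maximizer $x$, and let $U$ be its support. The partial derivatives in the directions of $U$ vanish, so
\begin{equation}\label{eq:stationary}
3x_v+x(M(v))=1\qquad\text{for all }v\in U.
\end{equation}
It follows that $Q(x)=x(U)$, and hence that $\kappa=x(U)$.

Among the faces of $\Delta$ contained in $U$, choose $\tau$ of maximum cardinality and, subject to this, of maximum weight $x(\tau)$. By flagness, every $w\in U\setminus\tau$ is nonadjacent to some vertex of $\tau$.

\begin{definition}
For $v\in\tau$, the set of \textbf{private vertices} of $v$ is
\[P_v=\{w\in U\setminus\tau\mid M(w)\cap\tau=\{v\}\}.\]
The \textbf{excess} of $v$ is $e_v=\max\{0,\,x(P_v)-x_v\}$.
\end{definition}

The sets $P_v$ are pairwise disjoint, and $0\leq e_v<1$ by \eqref{eq:stationary}. The choice of $\tau$ has two further consequences.
\begin{enumerate}[(P1)]
\item If $w\in P_v$, then $x_w\leq x_v$. Indeed, $(\tau\setminus\{v\})\cup\{w\}$ is a face of the same cardinality as $\tau$.
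\item The vertices of $P_v\cup\{v\}$ are pairwise nonadjacent. Otherwise, two adjacent vertices of $P_v$ could replace $v$ to give a larger face.
\end{enumerate}

The next two lemmas bound $\kappa$ from above and $d$ from below in terms of the excesses. The first is a weighted form of a count that Fajtlowicz used for independent sets \cite{fajtlowicz}. For a facet of a flag sphere, the same count appears in Zheng's work \cite{zheng1}.

\begin{lemma}\label{lem:upper}
We have $2\kappa\leq\sum_{v\in\tau}(1+e_v)$.
\end{lemma}

\begin{proof}
Sum \eqref{eq:stationary} over $v\in\tau$. A vertex $w\in U\setminus\tau$ is counted once if it is private, and at least twice otherwise. Hence
\begin{align*}
|\tau|&=3x(\tau)+\sum_{w\in U\setminus\tau}|M(w)\cap\tau|\,x_w\\
&\geq3x(\tau)+2x(U\setminus\tau)-\sum_{v\in\tau}x(P_v)
=2\kappa-\sum_{v\in\tau}\bigl(x(P_v)-x_v\bigr).
\end{align*}
The claim follows from $x(P_v)-x_v\leq e_v$.
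\end{proof}

\begin{lemma}\label{lem:lower}
We have $d\geq|\tau|+\sum_{v\in\tau}\dfrac{e_v}{2-e_v}$.
\end{lemma}

\begin{proof}
We construct the subgraph in Corollary~\ref{cor:obstruction} greedily. For each $u\in\tau$, we maintain a set $R_u\subseteq P_u$, initially equal to $P_u$, and we put $r_u=\max\{0,\,x(R_u)-x_u\}$. Process the vertices $v\in\tau$ in weakly decreasing order of $e_v$, as follows.
\begin{enumerate}[(i)]
\item If $r_v=0$, set $R_v=\varnothing$ and move on.
\item If $r_v>0$, then $R_v$ has at least two elements by (P1). Choose distinct $w,w'\in R_v$, and \textbf{select} the triple $\{v,w,w'\}$. Set $R_v=\varnothing$, and delete the vertices of $M(w)\cup M(w')$ from every other set $R_u$.
\end{enumerate}
Let $j$ be the number of selected triples. Let $F$ be the set of vertices of $\tau$ that lie in no selected triple, so that $|F|=|\tau|-j$.

We first show that $d\geq|\tau|+j$. Each $u\in\tau$ is adjacent to every vertex of $P_v\cup\{v\}$ for all $v\in\tau\setminus\{u\}$. Because of the deletions in (ii), private vertices from different selected triples are also adjacent. Thus the selected triples are the parts of a copy of $K_3^j$ in $\Lk F$. Corollary~\ref{cor:obstruction} gives $d\geq|F|+2j=|\tau|+j$.

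It remains to bound $j$ from below. Consider the potential
\[\Phi=\sum_{u\in\tau}\frac{r_u}{2-e_u}.\]
It starts at $\sum_ue_u/(2-e_u)$, ends at $0$, and is unchanged by steps of type (i). We claim that a step of type (ii) decreases it by at most $1$.

Suppose that $\{v,w,w'\}$ is selected. Then $e_v>0$, so $x(P_v)\geq e_v$. By (P2), the set $M(w)$ contains $P_v\setminus\{w\}$. Applying \eqref{eq:stationary} at $w$, we find that
\[x\bigl(M(w)\setminus P_v\bigr)=1-3x_w-\bigl(x(P_v)-x_w\bigr)\leq1-e_v.\]
The same bound holds for $w'$. The deletions therefore decrease $\sum_{u\neq v}r_u$ by at most $2(1-e_v)$, and emptying $R_v$ decreases $r_v$ by at most $e_v$. In total, $\sum_ur_u$ decreases by at most $2-e_v$.

Only $v$ and the vertices not yet processed are affected, and every such vertex $u$ has $e_u\leq e_v$. Hence $1/(2-e_u)\leq1/(2-e_v)$, and $\Phi$ decreases by at most $1$. This proves that $j\geq\sum_ue_u/(2-e_u)$.
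\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ms}]
For every real $e$, we have $(1+e)(2-e)\leq9/4$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[d\ \geq\ \sum_{v\in\tau}\frac{2}{2-e_v}\ \geq\ \frac89\sum_{v\in\tau}(1+e_v)\ \geq\ \frac{16}{9}\kappa.\qedhere\]
\end{proof}

\subsection{Consequences}

The weights in Theorem~\ref{thm:ms} are allowed to vanish, so the resulting bounds pass to induced subcomplexes.

\begin{corollary}\label{cor:edges}
Let $\Gamma$ be an induced subcomplex of $\Delta$ on $n\geq1$ vertices, possibly $\Delta$ itself. Then
\[|H(\Gamma)|\geq\frac{8n^2}{9d}-\frac{3n}{2},\qquad f_1(\Gamma)\leq\left(\frac12-\frac{8}{9d}\right)n^2+n,\qquad \sum_{v\in\Gamma}\frac{1}{n+2-\deg_\Gamma v}\leq\frac{9d}{16}.\]
\end{corollary}

\begin{proof}
Taking $x$ to be the indicator vector of the vertices of $\Gamma$ gives $3n+2|H(\Gamma)|\geq16n^2/(9d)$. This is the first inequality. The second follows from $f_1(\Gamma)=\binom n2-|H(\Gamma)|$.

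For the third, let $x_v=1/(n+2-\deg_\Gamma v)$ on the vertices of $\Gamma$, and let $x_v=0$ elsewhere. A vertex $v$ of $\Gamma$ lies in $n-1-\deg_\Gamma v$ missing edges of $\Gamma$. Since $2x_ux_v\leq x_u^2+x_v^2$, we have
\[Q(x)\leq\sum_{v\in\Gamma}(n+2-\deg_\Gamma v)\,x_v^2=x(V).\]
Theorem~\ref{thm:ms} now gives $x(V)\leq9d/16$.
\end{proof}

\begin{remark}
The factor $8/9$ arises only in passing from Lemma~\ref{lem:upper} to Lemma~\ref{lem:lower}, and nothing is lost when all excesses vanish. This happens, for instance, when $U$ contains a facet of $\Delta$. In that case each $P_v$ has at most one element, because every ridge lies in exactly two facets, and (P1) gives $e_v=0$.

We do not know whether Theorem~\ref{thm:ms} always holds with $2$ in place of $16/9$. If it does, then every flag integral homology sphere with $d=2m$ has at most $\frac{m-1}{2m}n^2+n$ edges, which is sharp whenever $m$ divides $n$.
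\end{remark}

\end{document}
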